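# The nonstationary ideal can be densely saturated at a supercompact cardinal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Starting from a supercompact cardinal κ, we force that κ remains supercompact and that every stationary subset of κ has a stationary subset on which the nonstationary ideal is κ⁺-saturated. In the same model Full Reflection holds at κ, and the canonical stationary sets of regular cardinals all exist and are saturated. This solves the inaccessible case of a problem of Gitik and Shelah. It also answers positively a question of Jech and Witzany, who conjectured a negative answer.

## 1. Introduction

Let κ be inaccessible. A stationary set S ⊆ κ is *saturated* if NS_κ↾S is κ⁺-saturated. The ideal NS_κ is *densely saturated* if every stationary set has a saturated stationary subset.

Let Reg be the set of uncountable regular cardinals below κ, and let Sing = κ∖Reg. Put

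Tr(X) = {α < κ : cf α > ω and X∩α is stationary in α}.

For stationary S and T, write S < T if T∖Tr(S) is nonstationary. This relation is well-founded. The *order* o(S) of a stationary S ⊆ Reg is its rank among the stationary subsets of Reg, and o(S) = −1 if S∩Sing is stationary. Let o(κ) be the strict supremum of these orders.

*Full Reflection* says that o(S) < o(T) implies S < T for all stationary S ⊆ κ and T ⊆ Reg. A stationary set is *canonical of order ν* if all its stationary subsets have order ν and it meets every set of order ν.

We consider two questions.

* **Jech and Witzany [JW, Question 3].** Can Full Reflection hold at a measurable cardinal while all canonical stationary sets exist and are saturated? They conjectured that it cannot.
* **Gitik and Shelah [GS, Problem 4, first part].** Can NS_κ be densely saturated for an inaccessible κ?

To my knowledge both have remained open. The best earlier results are the following.

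* Neither κ nor the set of its points of a fixed cofinality can be saturated [GS].
* Reg can be saturated (Jech and Woodin [JWo]), but not if κ is greatly Mahlo [BTW].
* There can be one saturated set meeting every cofinality stationarily (Gitik [G1]).
* NS_κ can be presaturated (Gitik [G2]). Presaturation is a consequence of dense saturation.
* Full Reflection can hold at Mahlo cardinals [JS], at a measurable cardinal [JW], and at a supercompact cardinal [GW]. These papers obtain no saturation.

**Theorem.** *If κ is supercompact, there is a forcing extension in which κ is supercompact, 2^κ = κ⁺, and:*

1. *NS_κ is densely saturated.*
2. *Full Reflection holds at κ.*
3. *For each ν with 0 ≤ ν < o(κ), there is a canonical stationary set of order ν, and it is saturated.*

So both questions have positive answers. By [GS], "densely" cannot be dropped from (1), and ν = −1 cannot be included in (3). We do not claim that the large cardinal hypothesis is optimal. We do not treat the second part of Problem 4, which concerns successor cardinals.

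**Method.** As in [JMMP], [JWo] and [JW], we repeatedly kill sets that are null for a family of generic embeddings. Three further ingredients are needed.

* We must kill sets of singular ordinals, so the iteration has no useful closure. Section 3 proves a general distributivity criterion, by an abstract version of Gitik's cofinality-changing forcing [G1].
* We decide the generic ultrafilters in advance on one large iteration, and then pass to a subiteration that respects these decisions.
* Full Reflection requires the decisions to be symmetric, while saturation requires a chain condition. Coherent κ⁺-Suslin trees of partial symmetries provide both.

The stopping argument that preserves supercompactness descends from the repeat points of [JW] and from [GW].

**Conventions.** Stronger conditions are smaller. A forcing is *distributive* if any intersection of fewer than κ dense open sets is dense. It is *κ-centered* if it is a union of κ filters. For functions with the same domain, f =* g means that they differ at fewer than κ places.

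## 2. The ground model

Call a complete Boolean algebra B *κ-Prikry* if each nonzero element belongs to a κ-complete ultrafilter on B.

Such a B is equivalent to a Prikry-type forcing. Use pairs (b,D), where D is a κ-complete ultrafilter containing b, ordered by their first coordinates. Direct extensions keep D fixed. Adjoin a weakest condition, which every condition extends directly. The Prikry property is immediate, and the direct extension order is <κ-closed.

The next observation is essentially Gitik's; see [G3, §6].

**Lemma 2.1.** *If κ is supercompact, every distributive complete Boolean algebra B is κ-Prikry.*

*Proof.* Let b ≠ 0, and let j be a sufficiently supercompact embedding with j(κ) > |B|. By distributivity of j(B), some nonzero c ≤ j(b) decides every member of j″B. Take the ultrafilter {a : c ≤ j(a)}. ∎

We use Gitik's Easton support iteration of Prikry-type forcings ([G3, §6.3]; see also [GK, §2]), in the following form.

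> Suppose that stage γ is trivial unless γ is Mahlo and |P_α| < γ for all α < γ. Suppose also that its direct extension order is forced to be <γ-closed. Then for every such γ, P_γ is a direct limit, has size at most γ, and is γ-c.c. If γ < γ′ are consecutive nontrivial stages, the part of the iteration after stage γ adds no bounded subsets of γ′.

**Proposition 2.2.** *If κ is supercompact, there is a forcing extension V in which κ is supercompact, ◇(κ⁺∩cof κ) holds (so 2^κ = κ⁺), and the following holds.*

(†) *Let B be κ-Prikry, let K be B-generic over V, and let λ > κ be a cardinal. Some forcing extension of V[K] contains an elementary j : V → N, with N transitive, such that:*

* *crit j = κ and j(κ) > λ;*
* *j↾H(λ)^V ∈ N;*
* *N and V[K] have the same subsets of H(λ)^V.*

*Proof.* By Laver's indestructibility theorem [L], followed by Add(κ⁺,1), we may start in a model V₀ where κ is supercompact and the diamond holds. Let ℓ be a Laver function [L].

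Form Gitik's iteration P of length κ. Stage γ is nontrivial only if γ is as above, ℓ″γ ⊆ V_γ, and ℓ(γ) = (Ḃ,Λ), where Ḃ is a P_γ-name for a γ-Prikry algebra. In that case force with Ḃ. Let V = V₀[G] be the extension. Since P has size κ and is κ-c.c., the diamond is preserved.

Given B and λ, choose a name Ḃ for B that is forced to be κ-Prikry, and choose Λ much larger than Ḃ and λ. Take a Λ-supercompact embedding j : V₀ → M with j(κ) > Λ and j(ℓ)(κ) = (Ḃ,Λ).

Then j(P) = P ∗ Ḃ ∗ Ṫ, and the first nontrivial stage of the tail Ṫ is above Λ. So the tail adds no subsets of Λ to M[G][K]. Force with it over V[K], obtaining G′. Since j″G = G, we can lift j to V → N = M[G][K][G′]. The closure of M gives the stated properties.

Finally, apply (†) with B trivial and λ large. The normal fine measure on P_κ(λ₀) derived from j belongs to N, hence to V. So κ is supercompact in V. ∎

From now on V is this model, and 𝓗 = H(κ⁺⁺)^V.

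Let V[K] be a generic extension. A *good embedding for V[K]* is an elementary j : 𝓗 → N, lying in a forcing extension of V[K], such that:

* N is transitive, crit j = κ, and j(κ) > (κ⁺)^V;
* for every x ∈ 𝓗, j↾x ∈ N, and N and V[K] have the same subsets of x.

By (†), good embeddings exist whenever K is generic for a κ-Prikry algebra.

A *test* is a pair (V[K], j) such that K is generic for a κ-centered κ-Prikry algebra, κ is **singular** in V[K], and j is good for V[K]. Statements about all tests are read as forcing statements in V.

## 3. A criterion for distributivity

Let 𝒟 be a nonempty family of subsets of a poset P. Call a filter F on P *𝒟-generic* if, for every D ∈ 𝒟, each member of F has an extension in F∩D.

**Lemma 3.1.** *Let P ∈ 𝓗 be a union of κ many <κ-directed filters. Suppose that:*

* *every intersection of fewer than κ members of 𝒟 is dense;*
* *for every test (V[K], j) and every 𝒟-generic filter F ∈ V[K], the set j″F has a lower bound in j(P).*

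*Then P is distributive.*

*Proof.* Write P = ⋃_{α<κ} F_α as in the hypothesis. Fix an infinite cardinal μ < κ and dense open sets R_η for 0 < η < μ.

Let Σ be the set of pairs u = (α,h), where α < κ and h is a sequence of ordinals below κ of length less than μ⁺. So |Σ| = κ. Write F_u = F_α and h_u = h, and let |u| be the length of h. For p ∈ P, X ⊆ P and a sequence h, put

O_p = {u : p ∈ F_u},  O_X = ⋃_{p∈X} O_p,  O_h = {u : h ⊆ h_u}.

We construct κ-complete ultrafilters U(u,η) on Σ, for u ∈ Σ and η < μ, with the following properties. Here ω^η is ordinal exponentiation.

(a) U(u,η) contains O_p for all p ∈ F_u, and it contains {v : h_u ⊆ h_v and |v| ≤ |u| + ω^η}.

(b) If η > 0, then O_{R_η} ∈ U(u,η).

(c) If ζ < η, then X ∈ U(u,η) if and only if {v : X ∈ U(v,η)} ∈ U(u,ζ).

For η = 0, consider the sets

* O_X, where X = {r ∈ D : r ≤ p} for some p ∈ F_u and D ∈ 𝒟;
* {v : h_v = h_u⌢⟨γ′⟩ for some γ′ > γ}, for γ < κ.

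Any fewer than κ of these have a common point. By strong compactness, let U(u,0) be a κ-complete ultrafilter containing them all.

Now let 0 < η ≤ μ, and suppose that U(u,ζ) is defined for all u and all ζ < η. Call O ⊆ Σ *open* if O ∈ U(u,ζ) for all u ∈ O and ζ < η. This defines a topology in which intersections of fewer than κ open sets are open. By (a), the sets O_p and O_h are open. If X ∈ U(u,ζ) for some ζ < η, then u ∈ cl X.

**Claim 1.** *Every regular open set is closed.*

Let O be regular open, fix ζ < η, and let Y = {u : O ∈ U(u,ζ)}. Then O ⊆ Y ⊆ cl O. We show that Y is open. Let u ∈ Y and ζ′ < η.

* If ζ′ < ζ, then Y ∈ U(u,ζ′) by (c).
* If ζ′ = ζ, then Y ⊇ O ∈ U(u,ζ′).
* If ζ′ > ζ, then {v : O ∈ U(v,ζ′)} ⊇ O ∈ U(u,ζ). By (c), O ∈ U(u,ζ′), so Y ∈ U(u,ζ′).

Since O is regular open, Y = O. This holds for every ζ < η, so Σ∖O is open. The claim follows.

Thus the regular open algebra B is the clopen algebra, and meets of fewer than κ elements are intersections. Each point of Σ determines a κ-complete ultrafilter on B. Hence B is κ-Prikry and κ-centered.

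For K generic for B, put

F = {p : cl O_p ∈ K},  h* = ⋃{h : cl O_h ∈ K}.

**Claim 2.** *F is a 𝒟-generic filter that meets R_ζ for 0 < ζ < η. The sequence h\* is unbounded in κ and has length less than μ⁺. In particular κ is singular in V[K].*

On open sets, closure takes unions to joins and finite intersections to meets. The sets O_p cover Σ, and O_p∩O_q = ⋃_{r≤p,q} O_r. So F is a filter.

By the choice of U(u,0), the set ⋃{O_r : r ∈ D, r ≤ p} is dense in O_p. So F is 𝒟-generic. By (b), each O_{R_ζ} is dense, so F meets R_ζ.

The sets O_h are disjoint for incomparable h, so h* is a sequence. It is unbounded by the choice of U(u,0).

Finally, let W_u = {v : h_u ⊆ h_v and |v| < |u| + ω^η}. By (a) and the additive indecomposability of ω^η, this is an open neighborhood of u. If O_h meets W_u, then h has length less than |u| + ω^η. Therefore

(1)  cl W_u forces that h_u ⊆ h* and that h* has length at most |u| + ω^η.

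The sets W_u cover Σ, so the claim follows.

Suppose now that η < μ. Let j : 𝓗 → N be good for V[K]. Then (V[K], j) is a test, so j″F has a lower bound m. We may take m ∈ j(R_η). Choose α* < j(κ) such that m belongs to the α*-th member of j(⟨F_α : α < κ⟩). Then (α*,h*) ∈ j(Σ). The set

Z = {X ∈ 𝒫(Σ)^V : (α*,h*) ∈ j(X)}

belongs to N, hence to V[K]. It has the following properties.

* It is an ultrafilter on 𝒫(Σ)^V, and it is κ-complete for sequences in V.
* It contains O_{R_η}, and it contains O_p for all p ∈ F.
* It contains the second set in (a) for every u that satisfies the conclusion of (1).

Let Ż be a B-name forced to have these properties, and define

U(u,η) = {X : u ∈ ⟦X ∈ Ż⟧}.

This is a κ-complete ultrafilter, and (b) is immediate. Property (a) follows from (1) and from O_p ⊆ ⟦p ∈ F⟧. For (c), note that {v : X ∈ U(v,η)} = ⟦X ∈ Ż⟧ is clopen. So it contains u exactly when it belongs to U(u,ζ). This completes the recursion.

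At η = μ, given p ∈ P, take K containing cl O_p and a good embedding j. A lower bound of j″F is below j(p) and belongs to every j(R_ζ). By elementarity, p has an extension in every R_ζ. ∎

## 4. Iterations that kill null sets

For X ⊆ κ, let **C**(X) be the set of closed bounded subsets of κ with no limit point in X, ordered by end-extension.

An *iteration* Q_ξ of length ξ < κ⁺⁺ is given by a sequence ⟨Ẋ_β : β < ξ⟩. Its conditions are the functions q ∈ V such that:

* dom q ⊆ ξ has size less than κ, and each q(β) is a closed bounded subset of κ;
* for β ∈ dom q, the restriction q↾β belongs to Q_β and forces q(β) ∈ **C**(Ẋ_β).

A stronger condition has a larger domain and end-extends each value.

For these iterations, a *name* always means a set Ẋ ⊆ κ × Q_ξ of size at most κ, read as a name for a subset of κ. It is *over* J ⊆ ξ if its conditions have domains contained in J. Each Ẋ_β is required to be a name over β.

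A set J ⊆ ξ in V is *closed* if Ẋ_β is over J for all β ∈ J. Let Q_J be the set of conditions with domain contained in J.

**Lemma 4.1.** *Let J be closed.*

(a) *If q ∈ Q_ξ, then q↾J ∈ Q_J. If also r ∈ Q_J and r ≤ q↾J, then r ∪ q↾(ξ∖J) ∈ Q_ξ. Hence Q_J is a complete subforcing. For Ẋ over J, the conditions q and q↾J decide the same statements "γ ∈ Ẋ".*

(b) *If fewer than κ conditions agree on the common parts of their domains, their union is a condition.*

(c) *Q_J is a union of κ many <κ-directed filters.*

*Proof.* For (a), check the requirement at each β by induction. If β ∈ J, the requirement depends only on the restriction to J∩β, by (a) for Q_β. If β ∉ J, it follows from the requirement for q. Part (b) is a similar induction.

For (c), we have κ^{<κ} = κ and |ξ| ≤ 2^κ. By the Engelking–Karłowicz theorem [EK], there are functions f_α : ξ → V_κ, for α < κ, such that every partial function from ξ to V_κ of size less than κ is contained in some f_α. By (b), each set {q ∈ Q_J : q ⊆ f_α} is <κ-directed. ∎

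So Q_J is κ⁺-c.c., and every subset of κ in its extension has a name over J. There are at most κ⁺ names.

For a filter F on Q_ξ, let C_β^F = ⋃{q(β) : q ∈ F, β ∈ dom q}. Call F *semigeneric* if, for all β < ξ, the filter F∩Q_β is V-generic and C_β^F is unbounded in κ.

Let F ∈ V[K] be semigeneric, and let j : 𝓗 → N be good for V[K]. Define m_F ∈ N, with domain j″ξ, by

m_F(j(β)) = C_β^F ∪ {κ, κ+1}.

**Definition.** A name Ẋ is *null for Q_ξ* if the following holds for every test (V[K], j) and every V-generic H ⊆ Q_ξ in V[K]: m_H is a condition of j(Q_ξ) and forces κ ∉ j(Ẋ). The iteration is *null* if each Ẋ_β is null for Q_β.

**Lemma 4.2.** *Let Q_ξ be null, let (V[K], j) be a test, and let F ∈ V[K] be semigeneric. Then m_F is a lower bound of j″F in j(Q_ξ).*

*Proof.* The domain of m_F has size less than j(κ) in N, and m_F end-extends each j(q) with q ∈ F. By induction on β, the restriction m_F↾j(β) = m_{F∩Q_β} is a condition. It forces κ ∉ j(Ẋ_β), because Ẋ_β is null.

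Any other limit point γ of m_F(j(β)) is a limit point of q(β) for some q ∈ F. Then j(q)↾j(β) forces γ ∉ j(Ẋ_β). ∎

It follows that, along a null iteration, a name that is null at one stage is null at all later stages.

A *recipe* is a function p with domain in [ξ]^{<κ} such that each p(β) is a Q_β-term for an element of **C**(Ẋ_β). A condition q *obeys* p if, for all β ∈ dom p, we have β ∈ dom q and q↾β forces that q(β) end-extends p(β). Extensions of q then obey p too.

Any condition r gives a recipe: at β ∈ dom r, use the term "r(β) if this belongs to **C**(Ẋ_β), and ∅ otherwise". By induction on β, any condition obeying this recipe extends r. Consequently:

(2)  If every recipe is obeyed, then every r has an extension obeying any given recipe whose domain is disjoint from dom r.

**Proposition 4.3.** *If Q_ξ is null, then every recipe is obeyed, and Q_ξ is distributive.*

*Proof.* We use induction on ξ. Call a set *early* if it has the form {q ∈ Q_ξ : q↾α ∈ D}, where α < ξ and D is dense open in Q_α. We first prove:

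(∗) For each recipe p and each family ℰ of fewer than κ early sets, some condition obeys p and belongs to every member of ℰ.

If cf ξ ≥ κ, apply the induction hypothesis to a long enough initial segment. If ξ = β+1, apply it to Q_β, and then decide the value of p(β) if β ∈ dom p.

Suppose that ξ is a limit of cofinality ν < κ and that (∗) fails for p and ℰ. Fix an increasing cofinal sequence ⟨ξ_η : η < ν⟩. Let

P = {(η,q) : η < ν, q ∈ Q_{ξ_η}, and q obeys p↾ξ_η},

where (η′,q′) ≤ (η,q) means η′ ≥ η and q′ ≤ q. By the induction hypothesis and (2), P is nonempty and each set {(η′,q) : η′ ≥ η} is dense open. These ν sets have empty intersection, so P is not distributive. We contradict this using Lemma 3.1.

The sets {(η,q) ∈ P : q ⊆ f_α}, for fixed η and α, are <κ-directed and cover P. Let 𝒟 consist of the sets

{(η,q) ∈ P : ξ_η < α or q↾α ∈ D},

for α < ξ and D dense open in Q_α. Each Q_{ξ_η} is distributive, so intersections of fewer than κ of these sets are dense.

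Take a test and a 𝒟-generic F ∈ V[K]. Let α = sup{ξ_η : (η,q) ∈ F}, and let F′ be the filter on Q_α generated by the second coordinates of F. For each β < α, the filter F′∩Q_{β+1} is V-generic. So F′ is semigeneric. By Lemma 4.2, m_{F′} is a condition, and it obeys j(p↾α).

If α = ξ, then m_{F′} also belongs to every member of j(ℰ). By elementarity this contradicts the choice of p and ℰ. So α ≤ ξ_η for some η < ν. By the induction hypothesis and (2), applied in N, there is m ≤ m_{F′} in j(Q_{ξ_η}) obeying j(p↾ξ_η). Then (η,m) is a lower bound of j″F. So Lemma 3.1 makes P distributive. This contradiction proves (∗).

Thus every recipe is obeyed. Applying (∗) to the recipe given by a condition shows that intersections of fewer than κ early sets are dense.

Now let 𝒟 consist of the early sets and the sets {q : β ∈ dom q and q(β) ⊄ γ}, for β < ξ and γ < κ. We can always add a new top point at fewer than κ coordinates. So intersections of fewer than κ members of 𝒟 are dense. Every 𝒟-generic filter is semigeneric. By Lemmas 4.2 and 3.1, Q_ξ is distributive. ∎

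## 5. Deciding ultrafilters in advance

Fix a null iteration Q = Q_ξ and a closed set J. Let V[K] be any generic extension, and let H ∈ V[K] be Q_J-generic over V.

**Definition.** A *type over H in V[K]* is a set Z ∈ V[K] of names over J with the following property. Suppose that J′ ⊆ J is closed and Ẋ_x ∉ Z for all x ∈ J′. Then there is a normal V[H∩Q_{J′}]-ultrafilter U on κ such that:

(T1) For names Ẋ over J′, Ẋ ∈ Z if and only if Ẋ^H ∈ U.

(T2) Reg ∈ U if and only if κ is regular in V[K].

(T3) If κ is regular in V[K] and X ⊆ κ lies in V[H∩Q_{J′}], then Tr(X) ∈ U if and only if X is stationary in V[K].

Normality means that U contains the clubs of that model and is closed under diagonal intersections of sequences from that model. Taking J′ = ∅ shows that the empty name never belongs to a type.

For a coordinate x with Ẋ_x = ∅, let Ṡ_x be the canonical name over {x} for {γ : γ+1 ∉ C_x^H}.

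Given Y ⊆ J in V, define for x ∈ J

c_x = C_x^H ∪ {κ, κ+2} if x ∈ Y,  c_x = C_x^H ∪ {κ, κ+1} if x ∉ Y.

**Lemma 5.1.** *Let j : 𝓗 → N be good for V[K]. Let J₀ ⊆ J be closed, possibly empty. Let r ∈ j(Q_{J₀}) be such that r(j(x)) end-extends c_x for all x ∈ J₀. Then there is m ≤ r in j(Q) such that*

Z = {Ẋ over J : m ⊩ κ ∈ j(Ẋ)}

*is a type over H in V[K]. Moreover:*

* *if x ∈ J and Ẋ_x = ∅, then Ṡ_x ∈ Z if and only if x ∈ Y;*
* *for J′ as in the definition of a type, m ≤ j(q) for all q ∈ H∩Q_{J′}.*

*Proof.* In N, form the recipe with domain j″(J∖J₀) whose value at j(x) is "c_x if this belongs to **C**(j(Ẋ_x)), and ∅ otherwise". By Proposition 4.3 and (2), some m ≤ r obeys it.

The set of V-names over J has size less than j(κ) in N. By distributivity, we may assume that m decides "κ ∈ j(Ẋ)" for all of them. Then Z ∈ N, so Z ∈ V[K].

If Ẋ_x = ∅, then m(j(x)) end-extends c_x. This gives the assertion about Ṡ_x.

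Let J′ be as in the definition. We show by induction on x ∈ J′ that m(j(x)) end-extends c_x. This is given if x ∈ J₀. Otherwise, the induction hypothesis gives m↾j(x) ≤ j(q) for all q ∈ H∩Q_{J′∩x}. So m↾j(x) forces that no limit point of c_x below κ belongs to j(Ẋ_x). Since Ẋ_x ∉ Z, it also forces κ ∉ j(Ẋ_x). Hence the recipe prescribes c_x, as required.

Thus m is a lower bound of j″(H∩Q_{J′}). Take H′ generic for j(Q) with m ∈ H′, lift j to 𝓗[H∩Q_{J′}], and let U = {X : κ ∈ j(X)}. This ultrafilter is normal and satisfies (T1). Properties (T2) and (T3) hold because N[H′], N and V[K] have the same subsets of κ. ∎

## 6. A symmetric iteration

Fix an abelian group Γ of size κ. We build a null iteration in consecutive *blocks*, indexed by β < κ⁺⁺.

Block β has a *memory* b_β ⊆ β+1 of size at most κ, with β ∈ b_β. Its coordinates are all pairs (β,σ) with σ : b_β → Γ, in some well-order. There are at most κ⁺ of them. A set A of block indices is *hereditary* if b_β ⊆ A for all β ∈ A.

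A function t : d → Γ acts on the coordinates with b_β ⊆ d by

t(β,σ) = (β, σ + t↾b_β).

It acts on conditions and names by relabeling coordinates. We say that t *covers* a condition or name if dom t is hereditary and contains all the blocks that occur in it. A name is *basic* if σ =* 0 for every coordinate (β,σ) that occurs in it.

To define block β, choose a basic name Ẏ_β that is null for the iteration formed by the earlier blocks. Put

b_β = {β} ∪ ⋃{b_α : block α occurs in Ẏ_β},  Ẋ_{(β,σ)} = σẎ_β.

Then tẊ_x = Ẋ_{tx}. By induction on blocks, any t with hereditary domain d is an automorphism of the subiteration formed by the blocks in d.

In particular, every t : β → Γ is an automorphism of the iteration before block β. For any test and generic H, the map j(t) sends m_H to m_{tH}. So t preserves nullity. Hence each σẎ_β is null, and the iteration remains null.

Let Ẏ_β = ∅ for β < κ⁺. After that, use bookkeeping to ensure that every basic name that is null at some stage is eventually listed as some Ẏ_β. There are only κ⁺ names at each stage. So there is δ with κ⁺ < δ < κ⁺⁺ and cf δ = κ⁺ such that any name over the first δ blocks that is ever listed is listed before δ.

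Let **Q** be the iteration formed by the first δ blocks. Then:

(3)  Every basic name that is null for **Q** equals Ẏ_β for some β < δ.

A *twist* is a family s of functions t : d → Γ, for d ∈ [δ]^{≤κ}, such that:

* s is closed under restrictions;
* for each d, the members of s with domain d form exactly one =*-class.

Each member of s extends within s to any larger domain of size at most κ. We order s by reverse inclusion. Twists form an abelian group under pointwise addition, with zero element 0 = {t : t =* 0}.

For a twist s and a hereditary A ⊆ δ, the set

J_A^s = {(β,σ) : β ∈ A and σ ∈ s}

is closed, because each Ẏ_β is basic. Let **Q**_A^s be the corresponding subiteration. It is κ-centered and distributive. If t ∈ s′ − s has hereditary domain d, then t is an isomorphism from **Q**_d^s onto **Q**_d^{s′}.

**Lemma 6.1.** *Given twists s^ν for ν < κ⁺, there is a twist s such that every poset s − s^ν is κ⁺-c.c.*

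*Proof.* This is the usual construction of a coherent Suslin tree from diamond. Identify δ with κ⁺. Fix e_α^ν ∈ s^ν with domain α, for α < κ⁺. By the diamond, fix ⟨D_α : cf α = κ⟩ guessing the initial segments of each subset of ^{<κ⁺}Γ that has at most κ elements on each level.

We construct e_α : α → Γ such that e_α↾γ =* e_γ for γ < α. At stage α, let T_α be the tree of all t : γ → Γ with γ < α and t =* e_γ. This tree is closed under unions of chains of length less than κ whose heights are bounded below α.

At successor stages, extend arbitrarily. At limits of cofinality less than κ, let e_α be the union of a chain in T_α with heights cofinal in α.

Suppose cf α = κ. Consider the κ pairs (ν,g), where ν < α, g : α → Γ, and g =* 0. For each pair, the map

t ↦ t + (g − e_α^ν)↾dom t

is an isomorphism from T_α onto a tree T_α^ν that does not depend on g. Build a chain of length κ in T_α with cofinal heights, treating one pair at each step. If D_α is a maximal antichain of T_α^ν, arrange that the image of the next node extends a member of D_α. Let e_α be the union of the chain.

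Let s be the twist generated by the e_α. The members of s − s^ν with ordinal domain form a dense tree, with levels of size at most κ. Its part below α is T_α^ν.

Let D be a maximal antichain of this tree. There is α > ν of cofinality κ such that D_α = D∩T_α^ν is maximal in T_α^ν. Every node on level α has the form e_α + g − e_α^ν, so it extends a member of D_α. Hence D = D_α has size at most κ. ∎

## 7. Pieces and their ideals

A *piece* π consists of:

* a hereditary set A_π ⊆ δ and a twist s_π;
* a κ-centered complete Boolean algebra B_π;
* B_π-terms Ḣ_π and Ż_π, where Ḣ_π is forced to be V-generic for **Q**_{A_π}^{s_π}, and Ż_π is forced to be a type over Ḣ_π in the B_π-extension.

A hereditary set A ⊆ A_π is *π-safe* if B_π forces Ẋ_x ∉ Ż_π for all x ∈ J_A^{s_π}. Hereditary subsets and unions of π-safe sets are π-safe.

Fix a π-safe set A and any twist s. Let q ∈ **Q**_A^s, and let Ẋ be a name over J_A^s. Say that q *π-rejects* Ẋ if, for every t ∈ s_π − s covering q and Ẋ,

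B_π ⊩ "if tq ∈ Ḣ_π, then tẊ ∉ Ż_π".

It suffices to check those t with one fixed covering domain. Rejection does not depend on A. It is invariant under a change of twist: if u ∈ s′ − s covers q and Ẋ, then q π-rejects Ẋ relative to s exactly when uq π-rejects uẊ relative to s′.

For H generic for **Q**_A^s, define

I_π(H) = {Ẋ^H : some q ∈ H π-rejects Ẋ}.

**Lemma 7.1.** *In V[H], I_π(H) is a normal ideal containing NS_κ. It may be improper. A condition forces that Ẋ belongs to this ideal if and only if it π-rejects Ẋ. If s_π − s is κ⁺-c.c., the ideal is κ⁺-saturated.*

*Proof.* Force over V with R = (s_π − s) × B_π. The first factor adds f : δ → Γ, whose restrictions to V-sets of size at most κ belong to s_π − s. Put

H* = {q ∈ **Q**_A^s : fq ∈ H_π}.

Each maximal antichain of **Q**_A^s in V lies in **Q**_d^s for some hereditary d ⊆ A of size at most κ. On that subiteration, f acts as an isomorphism belonging to V. So H* is V-generic.

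Also Ẋ^{H*} = (fẊ)^{H_π}. Hence V[H*] and V[H_π∩**Q**_A^{s_π}] have the same subsets of κ. Since A is π-safe, the type Z_π gives a normal V[H*]-ultrafilter U*. By (T1),

(4)  q π-rejects Ẋ if and only if R forces "q ∈ H* implies Ẋ^{H*} ∉ U*".

By (4), rejection passes to stronger conditions and to names forced to be subsets. It holds for names forced to be nonstationary. A condition that rejects each of κ names rejects their diagonal union, and likewise for finite unions. Since H* is generic, q rejects Ẋ whenever the conditions rejecting Ẋ are dense below q. These facts prove everything except saturation.

Suppose that q forces ⟨Ṫ_α : α < κ⁺⟩ to be a sequence of positive sets whose pairwise intersections are in the ideal. By (4), the R-Boolean values of the statements "q ∈ H* and Ṫ_α^{H*} ∈ U*" are nonzero and pairwise disjoint. This is impossible if s_π − s is κ⁺-c.c., because its product with a κ-centered forcing is then κ⁺-c.c. ∎

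The next lemma is the reason for introducing the symmetries. It says that positive sets remain positive when safe blocks are added.

**Lemma 7.2.** *Let A ⊆ A′ be π-safe. If Ẋ is over J_A^s and q ∈ **Q**_{A′}^s π-rejects Ẋ, then so does q₀ = q↾J_A^s.*

*Proof.* Suppose not. Then there is t ∈ s_π − s, which we may take to cover q and Ẋ, such that

a = ⟦tq₀ ∈ Ḣ_π and tẊ ∈ Ż_π⟧ ≠ 0.

There is r ≤ tq₀ in **Q**_{A_π}^{s_π} such that a ∧ ⟦r′ ∈ Ḣ_π⟧ ≠ 0 for all r′ ≤ r. Otherwise the conditions r′ for which this meet is zero would be dense below tq₀, and genericity would give a = 0.

For each block β ∉ A that occurs in q, choose t′(β) ∈ Γ such that

t′(β) + σ(β) ≠ σ′(β) whenever (β,σ) ∈ dom q and (β,σ′) ∈ dom r.

Fewer than κ values are excluded, so this is possible. Elsewhere let t′ = t.

Then t′ =* t, so t′ ∈ s_π − s. Since A is hereditary, t′q₀ = tq₀ and t′Ẋ = tẊ. In the blocks outside A, the conditions t′q and r have disjoint domains. In the blocks of A, r extends t′q. By Lemma 4.1(a) and (b), they have a common extension r′.

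The nonzero value a ∧ ⟦r′ ∈ Ḣ_π⟧ forces both t′q ∈ Ḣ_π and t′Ẋ ∈ Ż_π. So q does not π-reject Ẋ, a contradiction. ∎

## 8. Proof of the theorem

### Singular pieces

Consider the basic names Ṫ that are not null for **Q**. There are at most κ⁺ of them. For each one, fix a hereditary set d(Ṫ) of size at most κ containing its blocks. Choose pairwise distinct ordinals β(Ṫ) ∈ κ⁺∖d(Ṫ).

Since Ṫ is not null, there are a test (V[K], j), a **Q**-generic H ∈ V[K], and an extension of m_H forcing κ ∈ j(Ṫ). Apply Lemma 5.1 with the following data:

* J = J_δ^0, with the generic H∩**Q**_δ^0;
* J₀ = J_{d(Ṫ)}^0;
* r the restriction of that extension of m_H to j(J₀);
* Y the set of all coordinates of block β(Ṫ).

The resulting type contains Ṫ. Restrict the test algebra to a condition forcing that such objects exist, and choose terms for them. This gives a piece π = π(Ṫ), with A_π = δ and s_π = 0, whose algebra forces:

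(5)  κ is singular; Ṫ ∈ Ż_π; and for x in a block below κ⁺, Ṡ_x ∈ Ż_π exactly when x is in block β(Ṫ).

These are the *singular pieces*. Let A₀ be the largest hereditary set that is safe for all of them.

### Regular pieces

We define a decreasing sequence of hereditary sets A_i, taking intersections at limits. Say that a piece *precedes* i if it is singular or is one of the pieces π_k, k < i, defined below.

At stage i < κ⁺⁺, use Lemma 6.1 to choose a twist s_i such that s_i − s_π, and hence s_π − s_i, is κ⁺-c.c. for every π preceding i. Let B_i be the completion of **Q**_{A_i}^{s_i}, with canonical generic Ḣ_i. Ask whether some nonzero b ∈ B_i forces:

(6)  There is a type over Ḣ_i in V[Ḣ_i] that contains Ẋ_x for some x ∈ J_{A_i}^{s_i}.

If there is no such b, stop. Otherwise let π_i be the piece given by A_i, s_i, B_i↾b, Ḣ_i and a term for such a type. Let A_{i+1} be the largest π_i-safe set. By (6), A_{i+1} is a proper subset of A_i.

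Since |δ| = κ⁺, the recursion stops at some ρ < κ⁺⁺. Put A = A_ρ and s = s_ρ. The set A is safe for every piece. It contains all blocks below κ⁺, since their names are empty.

**The model is V[H], where H is generic for Q_A^s.** This forcing is distributive, κ⁺-c.c., and of size κ⁺. So 2^κ = κ⁺ in V[H].

Write I_π for I_π(H), and I_i for I_{π_i}(H). By Lemma 7.1 and the choice of s, all these ideals are normal and κ⁺-saturated. By (T2), Reg ∈ I_π for singular π, and Sing ∈ I_i for i < ρ.

### κ remains supercompact

Fix λ₀ ≥ κ and a much larger cardinal λ. By Lemma 2.1, B_ρ is κ-Prikry. Take j : V → N as in (†) for the extension V[H].

Apply Lemma 5.1 to j↾𝓗, with J = J_A^s and Y = J₀ = ∅. We obtain m and a type Z ∈ V[H]. Since the recursion stopped, Z contains no Ẋ_x with x ∈ J. Hence m is a lower bound of j″H.

Take H′ generic for j(**Q**) with m ∈ H′, and lift j to V[H]. Let 𝒰 be the derived normal fine V[H]-ultrafilter on P_κ(λ₀). The set of nice V-names for members of 𝒰 is a subset of H(λ)^V that lies in N[H′]. By distributivity it lies in N, and by (†) it lies in V[H]. So 𝒰 ∈ V[H].

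### The ideals determine stationarity and reflection

**Lemma 8.1.** *Let i ≤ ρ. Suppose that Ẋ is over J_A^s and that q ∈ **Q**_A^s π-rejects Ẋ for every π preceding i. If t ∈ s_i − s covers q and Ẋ, then tq forces in **Q**_{A_i}^{s_i} that tẊ is nonstationary.*

*Proof.* We may assume that d = dom t is contained in A. Let Ẋ′ be a name over J_d^s for the set that equals Ẋ if q is in the generic filter, and is empty otherwise. Choose u ∈ −s with domain d. Then Ẏ = uẊ′ is basic.

Let π precede i, and let v ∈ s_π have domain d. Then v + u ∈ s_π − s. The trivial condition π-rejects Ẋ′, so

(7)  B_π forces vẎ ∉ Ż_π.

If Ẏ were not null for **Q**, then (7), with π = π(Ẏ) and v = 0, would contradict (5). So Ẏ is null. By (3), Ẏ = Ẏ_β for some β < δ.

We have b_β ⊆ d ∪ {β}, so A ∪ {β} is hereditary. By (7) and induction on k ≤ i, we get A ∪ {β} ⊆ A_k. Thus β ∈ A_i.

Since t − u ∈ s_i, the name tẊ′ = (t − u)Ẏ_β equals Ẋ_{(β,σ)} for some σ ∈ s_i. The coordinate (β,σ) belongs to J_{A_i}^{s_i}, and it adds a club disjoint from that set. ∎

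**Lemma 8.2.** *In V[H], the following hold for every X ⊆ κ and i < ρ.*

(a) *X is nonstationary if and only if X ∈ I_π for every piece π.*

(b) *If X ∈ I_π for every π preceding i, then Tr(X) ∈ I_i.*

(c) *If X ∉ I_π for some π preceding i, then κ∖Tr(X) ∈ I_i.*

*Proof.* Let X = Ẋ^H. In (a), the forward direction is part of Lemma 7.1. For the converse, take q ∈ H forcing that Ẋ belongs to all the ideals. Then q π-rejects Ẋ for every π. Apply Lemma 8.1 with i = ρ and t = 0.

For (b), take q ∈ H forcing the hypothesis. Let t ∈ s_i − s cover q and Ẋ, and let H_i be the generic of the piece π_i. If tq ∈ H_i, then (tẊ)^{H_i} is nonstationary in V[H_i], by Lemma 8.1. By (T3), q π_i-rejects a name for Tr(Ẋ).

For (c), take q ∈ H forcing Ẋ ∉ I_π. Again let t ∈ s_i − s cover q and Ẋ, and suppose that tq ∈ H_i. The set A_i is π-safe, so I_π(H_i) is defined. We claim that (tẊ)^{H_i} ∉ I_π(H_i).

Otherwise some r ≤ tq in **Q**_{A_i}^{s_i} π-rejects tẊ. By Lemma 7.2, we may take r ∈ **Q**_A^{s_i}. Extend t to cover r. Then (−t)r ≤ q π-rejects Ẋ, contrary to the choice of q.

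So (tẊ)^{H_i} is stationary in V[H_i], by Lemma 7.1. By (T3), q π_i-rejects a name for κ∖Tr(Ẋ). ∎

### Dense saturation

Work in V[H]. For each piece π, let L_π be the intersection of the ideals I_{π′} for π′ ≠ π. It is a normal ideal.

If S ∈ L_π, then by Lemma 8.2(a) a subset of S is nonstationary exactly when it belongs to I_π. So every stationary member of L_π is saturated. It remains to find such a member inside any stationary set T. We may assume that T ⊆ Sing or T ⊆ Reg.

*Case T ⊆ Sing.* By Lemma 8.2(a), T ∉ I_π for some piece π, which must be singular. Let x be a coordinate of the block assigned to π in (5), and let S_x = Ṡ_x^H. The symmetries preserve blocks, and tṠ_x = Ṡ_{tx}. So (5) gives κ∖S_x ∈ I_π, while S_x ∈ I_{π′} for every other singular piece π′. Therefore T∩S_x is a stationary member of L_π.

*Case T ⊆ Reg.* The set S = T∖Tr(T) is stationary: for any club C, the least limit point of C in T belongs to S. Let i be least with S ∉ I_i. For k > i, Lemma 8.2(c) gives κ∖Tr(S) ∈ I_k. Since S is disjoint from Tr(S), we get S ∈ I_k. Thus S is a stationary member of L_{π_i}.

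This proves part 1 of the theorem.

### Canonical sets and Full Reflection

For i < ρ, take a maximal family of I_i-positive members of L_{π_i} whose pairwise intersections are in I_i. By saturation it has size at most κ. Let E_i be the intersection of Reg with its diagonal union.

Then E_i ∈ L_{π_i}. By maximality and Lemma 8.2(a), every member of L_{π_i} is contained in E_i modulo NS_κ. Discard the nonstationary E_i. The remaining sets have the following properties.

* Each E_i is saturated, since it belongs to L_{π_i}.
* Together with Sing, they form a maximal antichain modulo NS_κ. They are almost disjoint by Lemma 8.2(a), and maximality follows from the case T ⊆ Reg above.
* Each E_i∩Tr(E_i) is nonstationary, by Lemma 8.2(a) and (b).
* If S is a stationary subset of Sing, or of some E_k with k < i, then S < E_i. Indeed, S is positive for a piece preceding i. By Lemma 8.2(c), E_i∖Tr(S) then belongs to every I_π.

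We now apply [JW, Lemma 1.2], which states the following.

> Let ⟨E_ν : −1 ≤ ν < θ⟩ be a maximal antichain of stationary subsets of κ, with E_{−1} = Sing and E_ν ⊆ Reg for ν ≥ 0. Suppose that E_ν∩Tr(E_ν) is nonstationary for ν ≥ 0, and that S < E_{ν′} whenever ν < ν′ and S ⊆ E_ν is stationary. Then each E_ν is canonical of order ν, o(κ) = θ, and Full Reflection holds at κ.

Enumerate our remaining sets in increasing order of their indices. They satisfy these hypotheses, which proves parts 2 and 3 of the theorem. ∎
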